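# Polydispersed Granular Chains: Permanent Chaotic Localization at Arbitrarily High Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of polydispersed granular chains show long-lived localized chaos at moderate energy, and equipartition at high energy, where contacts break. We ask whether localized chaos can last forever, and whether enough energy always destroys it. We consider Hertzian chains of any finite length whose radii are arbitrary, except that three beads at one end are sufficiently small. We prove that at every sufficiently high energy there is an invariant set, with positive topological entropy and positive Lyapunov exponent, on which almost all the energy stays on two beads and their contacts for all time. Trapped chaotic motions can be started by displacing these two beads alone.

Granular solids consist of grains of many sizes, which push on each other through nonlinear contacts and separate when the load vanishes. Their simplest representative, the *granular chain*, combines size disorder, Hertzian forces and the opening of gaps [1–3]. It is a natural place to ask whether chaos must eventually spread a localized excitation over the whole system.

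Achilleos, Theocharis and Skokos [4] studied this question numerically for a chain of 100 beads. At moderate energy they found a chaotic excitation that stayed on about three beads up to $t=10^7$, and they noted that Arnold diffusion might release it later. At higher energy, with broken contacts, they found equipartition regardless of the bead excited. Ngapasare *et al.* [5] observed both regimes as well, and reported an energy threshold above which their Hertzian chain always delocalized.

Rigorous work on nonlinear disordered lattices mostly concerns Klein–Gordon and discrete nonlinear Schrödinger models. It provides regular motions that stay localized forever [6], or lower bounds on the time needed for spreading [7]. Self-trapping in the Schrödinger lattice holds for all time [8], but relies on a conserved norm that the granular chain lacks. We know of no earlier proof of localized chaos in a granular chain.

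Here we prove that the lifetime of localized chaos can be infinite, even in the contact-breaking regime and at arbitrarily high energy. A contrast in size only makes the exchange of energy slow. To stop it, we select chaotic motions of the small beads that act on the rest of the chain like a dashpot.

The idea of steering slow variables by switching between fast periodic orbits comes from Refs. [9]. Control for all time was obtained in Ref. [10], assuming that the drift directions of these orbits positively span the slow phase space. In a chain, however, the fast beads push on a single slow bead. We use only two periodic orbits, whatever the length of the chain. We combine them with a one-bit feedback of sigma-delta type [11] and with the nested curves used in the theory of blenders [12].

The chain consists of spheres $n=0,\dots,N+1$ of one material, with radii $R_n$, masses $m_n\propto R_n^3$ and displacements $u_n$. As in Refs. [3–5], the end beads are fixed: $u_0=u_{N+1}=0$. Contact $n$ joins beads $n-1$ and $n$. Its coefficient, its static overlap under a precompression force $F\ge0$, and its actual overlap are

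$$A_n=A\sqrt{\frac{R_{n-1}R_n}{R_{n-1}+R_n}},\qquad \delta_n=(F/A_n)^{2/3},\qquad d_n=\delta_n+u_{n-1}-u_n,$$

where $A$ is a material constant. With $[d]_+=\max(d,0)$, the Hamiltonian is

$$H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+\sum_{n=1}^{N+1}V_n,\qquad V_n=\tfrac25A_n\big([d_n]_+^{5/2}-\delta_n^{5/2}\big)-F(d_n-\delta_n)\ge0. \tag{1}$$

We take

$$R_0=r^2R,\qquad R_1=\theta rR,\qquad R_2=rR,\qquad R_3,\dots,R_{N+1}\in[R,\alpha R]. \tag{2}$$

We call the beads $n\ge3$ the *host*. Its energy is

$$H_{\rm host}=\sum_{n=3}^N\frac{p_n^2}{2m_n}+\sum_{n=4}^{N+1}V_n .$$

The maximum Lyapunov exponent $\lambda$ of an orbit is understood as the lower limit of its finite-time exponent. Rates are measured against $\Omega=A_1^{2/5}H^{1/10}m_1^{-1/2}$, the natural frequency of bead 1 at energy $H$.

**Theorem.** *For every sufficiently small $\theta>0$ there is $c_\theta>0$ with the following property. Given $N\ge3$ and $\alpha\ge1$, there are $r_0,C>0$ such that, for all radii (2) with $r<r_0$, all $F\ge0$ and every energy $H>CF\delta_1$:*

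*(a) The energy surface contains a compact invariant set $\Gamma$ with topological entropy at least $c_\theta\Omega$. On every orbit in $\Gamma$, both contacts of bead 2 open and close infinitely often, and*

$$H_{\rm host}(t)\le Cr^{2/3}H\quad\text{for all }t,\qquad\qquad \lambda\ge c_\theta\Omega. \tag{3}$$

*(b) Uncountably many initial conditions with zero momenta, in which only beads 1 and 2 are displaced, satisfy (3) for $t\ge0$.*

*(c) The initial conditions satisfying (3) for $t\ge0$ have Hausdorff dimension greater than $2N-2$ in the $(2N-1)$-dimensional energy surface.*

No nonresonance or genericity condition is placed on the host, and for $F=0$ every positive energy is covered. To compare with Ref. [4], share the energy of each contact among the adjacent moving beads, and let $H_n$ be the resulting energy of bead $n$. Then (3) bounds the participation number $P=H^2/\sum H_n^2$ by $3+O(r^{2/3})$ for all time.

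We begin the proof by rescaling. Let $A_*=A\sqrt R$, let $m_*$ be the mass of a bead of radius $R$, and put

$$\Delta=\sum_n\delta_n,\qquad E=H+\tfrac25F\Delta,\qquad \ell=(E/A_1)^{2/5}.$$

We measure time in units of $\ell\sqrt{m_1/E}\le1/\Omega$ and define

$$\eta^2=\frac{m_1}{m_2}=\theta^3,\qquad \kappa_{2,3}=\frac{A_{2,3}}{A_1},\qquad \mu=\Big(\frac{A_1}{A_*}\Big)^{2/3},\qquad \varepsilon^2=\frac{m_1}{\mu m_*},\qquad \beta=\frac\Delta\ell .$$

For fixed $\theta$ and $r\to0$ we have $\kappa_{2,3}\asymp r^{-1/2}$, $\mu\asymp r^{2/3}$ and $\varepsilon\asymp r^{7/6}$. Only $\beta$ depends on the energy. For small $r$ we have $\Delta\le2\delta_1$, so $\beta\le2(F\delta_1/H)^{2/5}$. Taking $C$ large therefore makes $\beta$ as small as we wish, and gives $E\le2H$.

Set $\hat m_n=m_n/m_*$ and $\hat A_n=A_n/A_*$, and use the coordinates

$$y=\frac{d_1}{\ell},\qquad x=\frac{d_1+d_2}{\ell},\qquad q_n=\frac1{\mu\ell}\sum_{l>n}d_l\quad(n\ge3).$$

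The equations of motion become exactly

$$\begin{aligned}
&\ddot y=-[y]_+^{3/2}+\kappa_2[x-y]_+^{3/2},\qquad \eta^{-2}\ddot x=f_3-\kappa_2[x-y]_+^{3/2},\\
&\dot q_n=\varepsilon\pi_n/\hat m_n,\qquad \dot\pi_n=\varepsilon(f_n-f_{n+1})\qquad(3\le n\le N),
\end{aligned}\tag{4}$$

where

$$f_3=\kappa_3[\beta-\mu q_3-x]_+^{3/2},\qquad f_n=\hat A_n[q_{n-1}-q_n]_+^{3/2}\quad(n\ge4).$$

We write $w=(q_n,\pi_n)_{n=3}^N$ for the state of the host. In units of $E$, its kinetic energies are $\mu\pi_n^2/2\hat m_n$ and its elastic energies are $\frac25\mu\hat A_n[q_{n-1}-q_n]_+^{5/2}$. The scaled precompression satisfies $F\ell/E\le\beta^{3/2}\le1$. Hence the unexcited host corresponds to a bounded $w$, and

$$H_{\rm host}=O(\mu)\,H\qquad\text{whenever $w$ is bounded.} \tag{5}$$

Our task is to keep $w$ bounded forever.

We first study the *rigid system* obtained formally at $r=\beta=0$. It consists of two points $0\le x\le y$ of total energy 1, which collide elastically with each other and with a floor at $x=0$. The lower point is free and has mass $\eta^{-2}$. The upper one has mass 1 and moves in the potential $V(y)=\frac25[y]_+^{5/2}$. For a linear potential this would be the wedge billiard of Refs. [13]. We use *collision* for an impact between the points and *rebound* for an impact on the floor.

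Put $U=\dot x/\eta$, so that the upper point has energy $e=1-U^2/2$. For $V(h)<e$, and with $y_e>0$ defined by $V(y_e)=e$, let

$$v(e,h)=\sqrt{2(e-V(h))},\qquad \tau(e,h)=\int_h^{y_e}\frac{dy}{v(e,y)},\qquad \mathcal A(e,h)=2\int_h^{y_e}v(e,y)\,dy .$$

These functions are $C^2$, also across $h=0$. They satisfy $\partial_e\mathcal A=2\tau$ and $\partial_h\mathcal A=-2v$.

Ignore the floor for the moment. Label a flight between two collisions by $z=(a,U)$, where $a$ is the value of $x$ when $y$ is largest. The height $h$ of the next collision and the next label $\Phi(z)=(a',U')$ are determined by

$$h=a+\eta U\tau(e,h),\qquad U'=U-\eta\,[v(e,h)+v(e',h)],\qquad a'=h+\eta U'\tau(e',h). \tag{6}$$

Here $e'=1-U'^2/2$, and the middle equation is conservation of momentum. By the implicit function theorem, $\Phi=\mathrm{id}+\eta Z+o(\eta)$ in $C^1$ on compact subsets of $\{V(a)<e\}$, where

$$Z=(2U\tau,\,-2v)=(-\partial_UI,\,\partial_aI),\qquad I(a,U)=\mathcal A(1-U^2/2,\,a).$$

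Let $\varphi_s$ be the flow of $Z$, which conserves the action $I$. The discrete Gronwall inequality, applied to orbits and to their derivatives, gives

$$\Phi^k-\varphi_{k\eta}\to0\quad\text{in }C^1\text{ as }\eta\to0, \tag{7}$$

uniformly for bounded $k\eta$, near any compact family of orbit arcs of $Z$.

The orbit of $Z$ starting at $(0,U_0)$, with $0<U_0<\sqrt2$, runs through $a>0$ and reaches $(0,-U_0)$ after a time $\Theta$. We regard $U_0$ and $\Theta$ as $C^1$ functions of $I$, and write $v_0,\tau_0$ for the values of $v,\tau$ at the starting point. Define

$$\rho=2U_0\tau_0,\qquad K=-4v_0\rho\,\frac{d\Theta}{dI},\qquad \mathcal T=\int_0^\Theta2\tau\,ds,\qquad \mathcal F=\frac{2U_0}{\mathcal T}.$$

As we shall see, $K$ measures the instability of the motion and $\mathcal F$ is the mean force on the floor.

**Lemma 1.** *There is a compact interval $\mathcal I$ of actions, of positive length, on which $K\ge15$ and $d\mathcal F/dI>0$.*

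*Proof.* The homogeneity of $V$ gives $5e\tau-2va=\frac94I$. The area between the orbit and the line $a=0$ is

$$J=\int_0^\Theta2U^2\tau\,ds=\int_0^\Theta2va\,ds,$$

and $dJ/dI=-\Theta$. Integrating the homogeneity relation along the orbit, we obtain

$$\mathcal T=\tfrac9{10}(J+I\Theta),\qquad \frac{d\mathcal T}{dI}=\tfrac9{10}\,I\,\frac{d\Theta}{dI}.$$

Since $dU_0/dI=-1/\rho$, it follows that

$$\frac{d\ln\mathcal F}{dI}=-\frac1{\rho U_0}-\frac{9I}{10\,\mathcal T}\frac{d\Theta}{dI}. \tag{8}$$

Heights and $V'$ are bounded at energy 1, so $\mathrm{const}\cdot v^3\le I\le\mathrm{const}\cdot v$ along the orbit. From $\Theta=\int_{-U_0}^{U_0}dU/2v$ we get, for small $I$,

$$\mathrm{const}\cdot I^{-1/3}\le\Theta\le\mathrm{const}\cdot I^{-1}.$$

The upper bound shows that $\mathcal T$ stays bounded as $I\to0$. The lower bound shows that $-I\,d\Theta/dI\ge1$ along some sequence $I\to0$, since otherwise $\Theta$ would grow at most logarithmically.

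At $a=0$ we have $I\propto e^{9/10}$, $v_0\propto e^{1/2}$ and $\tau_0\propto e^{-1/10}$. Along the sequence, therefore, $\rho U_0\to\infty$ and $K\ge\mathrm{const}\cdot I^{-5/9}\to\infty$, and (8) is eventually positive. We take $\mathcal I$ around a sufficiently late member of the sequence. ∎

Now restore the floor. A rebound reverses the linear function $x(t)$, so it replaces the label $z$ by $-z$. A *cycle* of $k$ collisions followed by a rebound is thus described by

$$G_k=-\Phi^k .$$

On a flight with label $(a,U)$, the function $x(t)$ vanishes at time $-2\sigma\tau(e,0)$ from the apex, where $\sigma=a/[2\eta U\tau(e,0)]$. This happens during the flight exactly when $|\sigma|<\frac12$. Consequently $G_k$ describes a true cycle whenever the initial and final labels have $U>0$ and $|\sigma|<\frac12$. No rebound is missed, because $x(t)$ is concave between its two zeros.

We next show that these maps are almost affine on the scale $\eta$. A similar normal form is known for piecewise smooth Fermi–Ulam models [14]. For $K\ge15$ and $i=0,1$, consider

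$$\zeta_1'=\zeta_2,\qquad \zeta_2'=2i-(K-2)\zeta_2-\zeta_1 \tag{9}$$

on the square $Q=[-\frac14,\frac14]^2$. Let $S_i\subset Q$ be the strip on which (9) gives $|\zeta_2'|\le\frac13$. The two strips are disjoint and lie in $|\zeta_2|<\frac15$.

**Lemma 2.** *For every sufficiently small $\eta$ there are an integer $k$, a number $K\ge15$ and affine coordinates $\zeta$ for the labels, such that:*

*(i) On $S_i$, the map $G_{k+i}$ describes true cycles. Its components and their first derivatives differ from those of (9) by at most $1/100$.*

*(ii) Each $G_{k+i}$ has a fixed point in $S_i$. The two periodic motions exert different mean forces on the floor.*

*(iii) A segment of states with both points at rest is carried, after one rebound, onto a graph $\zeta_1=\psi(\zeta_2)$ over $|\zeta_2|\le\frac13$, with $|\psi|<\frac14$ and $|\psi'|<\frac16$.*

*Proof.* Consider all integers $k$ for which $k\eta=\Theta(I)$ with some $I\in\mathcal I$. The error terms below are uniform in these $k$. The point $(0,U_0)$ is fixed by $-\varphi_\Theta$. Write a small deviation from it as

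$$(\delta a,\delta U)=\eta\big(\rho\sigma,\;2v_0(j-\sigma)\big).$$

To first order, this point lies a flow time $\eta\sigma$ beyond $a=0$, and its action is changed by $\delta I=-2\eta v_0\rho j$. After the time $\Theta+i\eta$, it lies a flow time $\eta(\sigma+i)-(d\Theta/dI)\,\delta I$ beyond the next crossing of $a=0$. The map $z\mapsto-z$ preserves this offset. It changes the action only by reversing $a$, since $I$ is even in $U$. Using $\partial_aI=-2v_0$, we find

$$\sigma'=\sigma+i-\tfrac12Kj,\qquad j'=j+2\sigma'.$$

In the coordinates $\zeta_1=j-2\sigma$, $\zeta_2=j$, this is (9).

The linear part of (9) does not have the eigenvalue 1. By (7), $G_k$ therefore has a unique fixed point $z_k$ in a neighborhood of $(0,U_0)$ whose size is independent of $\eta$, and $z_k=(0,U_0)+o(1)$. Time reversal shows that $(a,U)\mapsto(-a,U)$ conjugates $G_k$ to its inverse. Uniqueness then forces $a=0$ exactly at $z_k$.

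Center the coordinates $\zeta$ at $z_k$. Since $G_k$ fixes this point, (7) shows that $G_k$ differs from (9) with $i=0$ by $o(1)$ in $C^1(Q)$. Composing with one more factor $\Phi=\mathrm{id}+\eta Z+o(\eta)$ gives the case $i=1$. On $S_i$ and on its image, $|\sigma|=\frac12|\zeta_2-\zeta_1|+o(1)<\frac13$. This proves (i).

The fixed point $\zeta_1=\zeta_2=2i/K$ of (9) is interior to $S_i$. It persists, and by uniqueness it becomes $z_{k+i}$. The orbit of $z_k$ gives the floor an impulse $(2U_0+o(1))/\eta$ in each period, and the period is $(\mathcal T+o(1))/\eta$. Its mean force is thus $\mathcal F(I)+o(1)$. By Lemma 1, the smallest and largest values of $k$ give different mean forces. Hence some consecutive pair $k,k+1$ does too, and we choose that pair. This proves (ii).

One of $k,k+1$ is even, say $2l$. By time reversal, $\Phi^l(z_{2l})$ has $U=0$, so both points are at rest at the apex of that flight. Nearby rest states $(a,0)$ are parametrized by $\delta I$, and under $Z$ they reach $a=0$ after the time $\Theta(I+\delta I)/2$. Along their image under $-\Phi^l$, the calculation above gives, up to $o(1)$,

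$$d\sigma=-\tfrac14K\,d\zeta_1,\qquad\text{that is,}\qquad d\zeta_2=(1-\tfrac12K)\,d\zeta_1 .$$

This image passes through $z_{2l}$. Since $K\ge15$, (iii) follows. ∎

We now fix such an $\eta$, and hence $\theta$, and return to the chain. Let $y_*$ be the height reached a time $\frac34\tau_0$ after the apex of the flight $z_k$. Put $\Sigma=\{y=y_*,\ \dot y<0\}$.

The flights with $|\sigma|<\frac13$ considered above cross $\Sigma$ after their rebound and before their next collision. There $\zeta$ is a smooth invertible function of $(x,\dot x)$, and we use the same function in the chain. Energy conservation determines $\dot y$, so $(\zeta,w)$ are coordinates on $\Sigma$.

**Lemma 3.** *Let $W$ be a bounded set of host states. For small $r$ and $\beta$, each point of $S_i\times W$ completes a cycle of $k+i$ collisions and arrives at a point $(\zeta',w')$ of $\Sigma$. Let $T$ be the duration of this cycle and $\Pi=\int f_3\,dt$ its impulse.*

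*As $r,\beta\to0$, the functions $\zeta',T,\Pi$ converge in $C^1$ to those of the rigid system, and $(w'-w)/\varepsilon$ stays bounded in $C^1$. This is uniform in the host radii. The same holds for the passage in Lemma 2(iii).*

*Proof.* This is a steep-wall limit of the kind studied in Refs. [15], and we verify it directly. Write $w(t)=w(0)+\varepsilon\omega(t)$. Include $\omega$, the accumulated impulse and the constant vector $w(0)$ among the variables. Apart from the two stiff terms containing $\kappa_2$ and $\kappa_3$, the vector field converges in $C^1$ on bounded sets. In the limit, the equations for $x$ and $y$ do not involve the host. The initial value of $\dot y$ is within $O(\mu)$ of its rigid value in $C^1$.

The rigid cycle has finitely many impacts, all transversal and separated in time. It therefore suffices to treat one closed stiff contact, with overlap $d=x-y$ or $d=\beta-\mu q_3-x$. By (4),

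$$\ddot d=-\kappa[d]_+^{3/2}+b,$$

where $b$ is bounded in $C^1$, and $\kappa=(1+\eta^2)\kappa_2$ or $\kappa=(\eta^2+\mu\varepsilon^2/\hat m_3)\kappa_3$, respectively. Use $(d,\dot d)$ in place of $(x,\dot x)$. Subtracting bounded constant multiples of $\dot d$ from the other variables removes the stiff term from their equations.

Now put $\chi=\kappa^{-2/5}$, $d=\chi\tilde d$ and $t=\chi\tilde t$. Then

$$\frac{d^2\tilde d}{d\tilde t^{\,2}}=-[\tilde d]_+^{3/2}+\chi b,$$

and the other variables change at a rate that is $O(\chi)$ in $C^1$. At $\chi=0$, the overlap returns to zero transversally, in a bounded time, with reversed velocity. This is the elastic impact law. Differentiable dependence of solutions on their data shows that the exit map converges to it in $C^1$, and that the contact time is $O(\chi)$ in $C^1$. Composing the impacts and flights proves the lemma. ∎

**Proof of the Theorem.**

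*Two force levels.* Rename the symbols $i=0,1$ as $-$ and $+$, in such a way that the mean forces in Lemma 2(ii) are $\bar f-\gamma$ and $\bar f+\gamma$, with $\gamma>0$. Clearly $\bar f>0$. A *block* will be one cycle with a freely chosen symbol, followed by $L$ cycles with a common *control* symbol $\pm$.

Follow $L$ successive points of a rigid orbit in one strip, and let $\xi$ be their difference from its fixed point. We use Lemma 2(i) and the maximum norm. Once $|\xi_2|\ge|\xi_1|$, this inequality persists and $|\xi|$ grows by a factor of at least 10 per cycle. As long as it has not been reached, $|\xi|$ shrinks by a factor of at least 5 per cycle.

The sum of these distances is therefore bounded independently of $L$. Since $\Pi$ and $T$ are Lipschitz, so is the sum of $\Pi-(\bar f\pm\gamma)T$ over a block. Fix $L$, depending only on $\theta$, so large that this bound is less than $\gamma/4$ times the duration of the block. Lemma 3 then gives, for the chain with $w$ in a bounded set and $r,\beta$ small,

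$$\pm\int_{\rm block}(f_3-\bar f)\,dt\;\ge\;\tfrac12\gamma\,T_{\rm block}. \tag{10}$$

*The damped host.* Define

$$\mathcal H(w)=\sum_{n=3}^N\frac{\pi_n^2}{2\hat m_n}+\sum_{n=4}^{N+1}\Big(\tfrac25\hat A_n[q_{n-1}-q_n]_+^{5/2}-\bar f\,(q_{n-1}-q_n)\Big)+\mathrm{const},$$

with the constant chosen so that $\min\mathcal H=0$. Because $\bar f>0$, the sublevel sets of $\mathcal H$ are compact and its minimum is unique. Choose $B\ge1$ so that $\mathcal H\le B$ for the unexcited host, for all parameters under consideration. Let $W=\{\mathcal H\le4B\}$, and choose $g>0$ with $g|\pi_3|/\hat m_3\le\gamma/2$ on $W$.

Let $Y$ be the vector field of the host, in the slow time $\varepsilon t$, when $f_3$ is replaced by the dashpot force $\bar f-g\pi_3/\hat m_3$. The derivative of $\mathcal H$ along $Y$ is $-g(\pi_3/\hat m_3)^2$.

Suppose this derivative vanishes identically on an orbit. Then $q_3$ is constant and $f_4\equiv\bar f>0$, so $q_4$ is constant. This gives $f_5\equiv\bar f$, and so on down the chain. The orbit is thus the minimum of $\mathcal H$. By LaSalle's invariance principle, every orbit of $Y$ tends to that minimum.

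By compactness and the monotonicity of $\mathcal H$, there is a slow time $s_*$ after which the flow of $Y$ has carried $\{\mathcal H\le2B\}$ into $\{\mathcal H\le B\}$. It can be chosen uniformly for host radii in $[R,\alpha R]$.

*Unstable curves.* Along an orbit of the chain, record the accumulated difference between the true force and the dashpot force:

$$D(t)=\int_0^t\big(f_3-\bar f+g\pi_3/\hat m_3\big)\,dt' . \tag{11}$$

Its increment in one cycle is $\Pi-\bar fT+g(q_3'-q_3)/\varepsilon$. By Lemma 3, the differential of this increment is at most $C_1|d\zeta_2|$, for some constant $C_1$, on vectors with $|d\zeta_1|,|dw|\le|d\zeta_2|$.

Call a $C^1$ graph $\zeta_2\mapsto(\zeta_1,w,D)$ over $[-\frac14,\frac14]$ an *unstable curve* if $|\zeta_1|\le\frac14$ and

$$|d\zeta_1|\le|d\zeta_2|,\qquad |dw|\le|d\zeta_2|,\qquad |dD|\le C_1|d\zeta_2| .$$

For $w\in W$ and small $r,\beta$, Lemmas 2 and 3 give, on either strip,

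$$|d\zeta_2'|\ge10|d\zeta_2|,\qquad |d\zeta_1'|,\,|dw'|\le2|d\zeta_2|,\qquad |dD'|\le2C_1|d\zeta_2| . \tag{12}$$

An unstable curve crosses each strip. On the crossing arc $|\zeta_1'|<\frac14$, and at its two ends $\zeta_2'$ lies on opposite sides of $[-\frac14,\frac14]$. Hence, *for either symbol, an unstable curve contains a closed subarc that is mapped onto an unstable curve.*

*The feedback.* Take any unstable curve on which $D=0$ and $\mathcal H\le2B$, and any infinite sequence of free symbols. At the start of each block, look at $D$ at the point $\zeta_2=0$ of the current curve. Use the control symbol $-$ if this value is nonnegative, and $+$ otherwise. Then pass to the subarc that realizes the block. We show by induction that $D$ stays bounded and $w$ stays in $W$.

As long as $w\in W$, (10) and the choice of $g$ show that the net change of $D$ in a block has the sign of the control symbol, or is zero. Within a block, $D$ changes by at most a constant $C_2$, because $f_3\ge0$ and $\Pi$ is bounded. Along an unstable curve it varies by at most $C_1$.

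When $-$ is chosen, we therefore have $D\ge-C_1$ on the whole curve. The block cannot raise $D$, and cannot take it below $-C_1-C_2$. The case $+$ is symmetric. Thus $|D|\le C_1+C_2$ at the start of every block, and $|D|\le C_1+2C_2$ throughout.

Let $\mathbf n$ be the unit vector in the $\pi_3$ direction, and put $\tilde w=w-\varepsilon D\mathbf n$. Equations (4) and (11) give the exact identity

$$\frac{d\tilde w}{d(\varepsilon t)}=Y(\tilde w+\varepsilon D\mathbf n). \tag{13}$$

The field $Y$ is locally Lipschitz. By Gronwall's inequality, $\tilde w$ stays within $O(\varepsilon)$ of an orbit of $Y$ for the slow time $s_*$. If $\mathcal H(\tilde w)\le2B$ at the beginning of such an interval, then $\mathcal H(w)\le2B+O(\varepsilon)<3B$ during it. At its end, $\mathcal H(\tilde w)\le B+O(\varepsilon)\le2B$.

The estimate can therefore be restarted with no accumulation of error. One block changes $w$ by only $O(\varepsilon)$, so a block that starts with $\mathcal H<3B$ stays in $W$. This closes the induction.

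The selected subarcs, pulled back to the initial curve, are nested and compact, so they have a common point. Its orbit keeps $w\in W$ for all $t\ge0$ and realizes the prescribed free symbols.

*Conclusion.* Let $\Gamma^+$ be the set of points of $(S_0\cup S_1)\times W$ whose successive returns all lie in this set. It is compact and forward invariant. The cycle map is the first return map on $\Gamma^+$, because a label in $Q$ occurs only on a flight containing a rebound. Cycle durations are bounded by a number $T_{\max}$ depending only on $\theta$.

For an orbit starting in $\Gamma^+$, (5) gives the energy bound in (3). By (12), its Lyapunov exponent is at least $(\ln10)/T_{\max}$ in scaled time.

The strips are a positive distance apart, and one symbol in every $L+1$ is arbitrary. The return map on $\Gamma^+$ therefore has topological entropy at least $(\ln2)/(L+1)$. By the variational principle [16], it has an invariant measure with at least half this entropy. That measure is carried by the intersection of the forward images of $\Gamma^+$. Let $\Gamma$ be the union of the complete orbits through this intersection.

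By Abramov's formula [16], the entropy of the corresponding measure for the flow equals that for the return map divided by the mean return time. The entropy of $\Gamma$ is thus at least $\ln2/[2(L+1)T_{\max}]$ in scaled time. Restoring the time unit proves (a).

For (b), take the rest states of Lemma 2(iii) with the host unexcited, adjusting $y$ to give the prescribed energy. By Lemma 3 they reach $\Sigma$ along a curve that contains an unstable curve with $\mathcal H\le B+O(\varepsilon)$. Start $D$ at zero there. Different sequences of free symbols then give different initial displacements.

For (c), start from the segments on which $\zeta_1$ and $w$ are constant, with $|\zeta_1|<\frac14$ and $\mathcal H(w)<2B$. Together with their short time shifts, they form a $(2N-2)$-parameter family filling an open subset of the energy surface. Let $M>2$ bound the expansion along unstable curves in one block. Two selected points on a segment whose free symbols first differ in block $m$ are at least $\mathrm{const}\cdot M^{-m}$ apart.

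Giving each free word of length $m$ the mass $2^{-m}$ shows that the selected points on each segment have positive Hausdorff measure in dimension $\nu=\ln2/\ln M$. The slicing inequality [17] bounds the integral of these measures over the parameters by a constant times the $(2N-2+\nu)$-dimensional measure of their union. That measure is therefore positive, which proves (c). ∎

The proof uses only the smallness of $1/\kappa_{2,3}$, $\mu$, $\varepsilon$ and $\beta$, together with properties of the rigid system that persist under small changes of $\eta$. The conclusions therefore hold on an open set of radii. For each $N$, they hold with positive probability when all radii are drawn independently and uniformly from a sufficiently wide interval.

The localized motion can also sit in the middle of a chain. Extend the chain by $R_{-n}=R_n$ and let bead 0 move freely. The motions with $u_{-n}=-u_n$ form an invariant subspace on which bead 0 stays at rest, and the theorem applies there.

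In summary, chaotic localization in a finite polydispersed granular chain can have an infinite lifetime, and neither contact breaking nor high energy forces equipartition. On $\Gamma$, the mean kinetic energy of bead 2 is a fixed fraction of $H$ and that of the whole host is $O(r^{2/3})H$, whereas equilibrium would give every bead the same share. The constants $r_0$ and $C$ are not explicit and depend on $N$, so the theorem does not cover infinite chains or the particular realization simulated in Ref. [4]. We have shown that the trapped initial conditions have codimension less than one, but not that they have positive measure. Typical excitations may therefore still thermalize, as the simulations indicate.
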